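\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\E{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\I{\mathcal{I}}
\def\O{\mathcal{O}}
\def\ov{\overline}
\def\wt{\widetilde}
\def\rat{\dashrightarrow}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Birational geometry of zero loci]{Ample vector bundles and the birational geometry of their zero loci}
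\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a submanifold of a complex projective manifold $X$, defined by a regular section of an ample vector bundle $\E$ of arbitrary rank. We show that the minimal model program for $K_X+\det\E$ determines the place of $Y$ in the birational classification. If $Y$ is uniruled, then $X$ and $Y$ have the same maximal rationally connected quotient. If $Y$ is not uniruled then, unless $X$ is generically a scroll, the Kodaira dimension and the Iitaka fibration of $Y$ are induced by $K_X+\det\E$. When these fibrations are morphisms of fiber type on $Y$, they extend to morphisms on $X$. Applications concern the homotopy Lefschetz theorem, the boundedness of zero loci of Kodaira dimension zero, and projective bundles.
\end{abstract}

\maketitle

\section*{Introduction}

The birational classification of projective manifolds rests on two canonical fibrations: the maximal rationally connected (MRC) fibration of a uniruled manifold, and the Iitaka fibration of a manifold of non-negative Kodaira dimension. An old principle, made systematic by Sommese \cite{Som1}, predicts that special structures on an ample subvariety come from the ambient variety. In this paper we establish this principle for both canonical fibrations, for zero loci of ample vector bundles of any rank.

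Let $X$ be a complex projective manifold of dimension $n$, let $\E$ be an ample vector bundle of rank $r$ on $X$, and let $Y\subset X$ be the zero scheme of a section of $\E$. We assume that $Y$ is smooth of dimension $d=n-r\ge1$.

The study of such triples with $Y$ special was begun by Lanteri and Maeda \cite{LM}, and was related to the extremal rays of $X$ by Andreatta and Occhetta \cite{AO}. Beltrametti, de Fernex and Lanteri \cite{BdFL} compare a rationally connected fibration $Y\rat Z$ with the fibration $X\rat T$ generated by the same curves. They construct a dominant map $\delta\colon Z\rat T$, and prove that it is generically finite if the curves form an unsplit family on $X$, or if
\begin{equation}\label{eq:sommese}
r<\dim Y-\dim Z.
\end{equation}
This inequality is the hypothesis of Sommese's extension conjecture, and it is also assumed in the extension theorem of de Fernex and Lau \cite{dFL}. Occhetta \cite{Occ} extends the MRC-fibration without \eqref{eq:sommese}, provided that its base has positive geometric genus. Our first result needs none of these conditions.

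\begin{theoremalpha}\label{thm:A}
Assume that $Y$ is uniruled. Then the MRC-fibration $X\rat R$ is defined at the general point of $Y$, and its restriction to $Y$ is the MRC-fibration of $Y$:
$$
\xymatrix{Y \ar@{-->}[d] \ar@{^{(}->}[r] & X \ar@{-->}[dl] \\ R.}
$$
In particular, $Y$ is rationally connected if and only if $X$ is.
\end{theoremalpha}

It follows that the map $\delta$ always has rationally connected general fibers (Corollary~\ref{cor:delta}). The theorem is false for submanifolds that only have ample normal bundle, even if $N^1(X)\cong N^1(Y)$ (Remark~\ref{rmk:sharp}).

When $Y$ is not uniruled, one construction has to be set aside. The pair $(X,\E)$ may be a \emph{generic scroll}, that is, generically fibered in copies of $(\P^r,\O(1)^{\oplus r})$. Then $Y$ is birational to the base, which can be arbitrary. This is the only exception.

\begin{theoremalpha}\label{thm:B}
Assume that $Y$ is not uniruled and that $(X,\E)$ is not a generic scroll. Then
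$$
\kappa(Y)=\min\{d,\ \kappa(X,K_X+\det\E)\}\ \ge 0 .
$$
If $Y$ is not of general type, then the Iitaka fibration of $K_X+\det\E$ has rationally connected general fibers and restricts to the Iitaka fibration of $Y$. If $K_X+\det\E$ is big, then the cokernel of
$$
H^0\big(X,m(K_X+\det\E)\big)\to H^0(Y,mK_Y)
$$
has dimension $O(m^{d-1})$ for $m$ sufficiently divisible.
\end{theoremalpha}

Both results are cases of Theorem~\ref{thm:main}, which also allows a semiample twist of the adjoint divisor. We then pass from rational maps to morphisms. No assumption on the singular fibers is needed.

\begin{theoremalpha}\label{thm:C}
Let $\pi\colon Y\to Z$ be a surjective morphism onto a normal projective variety with $\dim Z<d$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $Y$ is uniruled and $Z$ is not; or
\item[(b)] $\kappa(Y)\ge0$, the morphism $\pi$ is birational to the Iitaka fibration of $Y$, and $(X,\E)$ is not a generic scroll.
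\end{enumerate}
Then $\pi$ extends to a morphism $X\to Z$.
\end{theoremalpha}

The last section contains three applications. We prove the Lefschetz theorem for homotopy groups when $Y$ is uniruled, and the birational boundedness of zero loci of Kodaira dimension zero. We also remove the inequality \eqref{eq:sommese} from the classification of projective bundles in \cite[Theorem~C]{BdFL}, for zero loci whose base is not uniruled.

For $r=1$ one can approach these questions through the pair $(X,Y)$, using adjunction and the extension theorems for pluricanonical forms (see e.g.\ \cite{HM1}). In higher rank $\det\E$ provides no natural boundary with $Y$ as a log canonical center, and $\E$ need not have a Griffiths positive metric (see e.g.\ \cite{DX}). Moreover, $\E$ does not survive as a vector bundle along the minimal model program. Our main technical result, Theorem~\ref{thm:codim}, gets around this. It says that any sequence of steps $X\rat X'$ of the $(K_X+\det\E)$-minimal model program is an isomorphism over the complement of a subset of codimension at least $r+2$ in $X'$. Thus a general complete intersection of dimension $r+1$ in $X'$ is still a subvariety of $X$, and this is exactly the dimension needed to apply the connectedness theorem for ample vector bundles.

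\section{Conventions and quoted results}

We work over the complex numbers and follow the terminology of \cite{KM}. A variety is called rationally connected if a smooth projective model of it is. A dominant rational map is \emph{almost holomorphic} if it restricts to a proper morphism between dense open sets. By \cite{GHS}, a composition of dominant maps with rationally connected general fibers has the same property, and such a map is the MRC-fibration exactly when its base is not uniruled. A projective variety $G$ carrying a klt pair $(G,\Delta)$ with $-(K_G+\Delta)$ ample is rationally connected \cite{Zh2,HM2}.

The symbols $X,\E,Y,n,r,d$ keep the meaning fixed in the introduction. Thus $N_{Y/X}=\E|_Y$ and $K_Y=(K_X+\det\E)|_Y$.

\begin{defi}
The pair $(X,\E)$ is a \emph{generic scroll} if there is an almost holomorphic map $X\rat S$ whose general fiber $G$ satisfies $(G,\E|_G)\cong(\P^r,\O(1)^{\oplus r})$.
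\end{defi}

We will use the following results.

\begin{thm}[{\cite{FL}}]\label{thm:FL}
Let $\GG$ be an ample vector bundle of rank $r$ on an irreducible projective variety $V$. The zero set of any section of $\GG$ is non-empty if $\dim V\ge r$, and connected if $\dim V>r$.
\end{thm}

\begin{thm}[{see \cite{Zh1} and \cite[Section~2]{Ish}}]\label{thm:Pr}
Let $V$ be a projective variety with log terminal singularities, and let $\GG$ be an ample vector bundle of rank $r\ge\dim V$ on $V$. If $K_V+\det\GG$ is not nef, then $(V,\GG)\cong(\P^r,\O(1)^{\oplus r})$.
\end{thm}

Since $\det\GG$ has degree at least $r$ on every rational curve, this also follows from the characterization of projective space by lengths of extremal rays in \cite{FJLR}.

\begin{lem}[{\cite[Lemma]{Kaw}}]\label{lem:Kaw}
Let $h\colon W\to T$ be a projective birational morphism, with $W$ log terminal, and let $H$ be an $h$-ample divisor. Let $F$ be an irreducible component of $\Exc(h)$, of dimension $f\ge1$, such that $h(F)$ is a point. Then the normalization $\ov F$ of $F$ satisfies
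$$
K_{\ov F}\cdot H^{f-1}<K_W\cdot H^{f-1}\cdot F .
$$
\end{lem}

\begin{lem}[{\cite[Lemma~3.6.2]{BCHM}}]\label{lem:neg}
Let $P\ne0$ be an effective $\Q$-Cartier divisor which is exceptional for a projective birational morphism of normal quasi-projective varieties. Then some component of $P$ is covered by contracted curves $C$ with $P\cdot C<0$.
\end{lem}

Finally, by \cite[Theorem~1.2]{BCHM} applied to a resolution, every normal projective variety $V$ has a \emph{relative minimal model}. This is a projective birational morphism $V'\to V$ such that $V'$ is terminal and $K_{V'}$ is nef over $V$.

\section{Contractions polarized by an ample vector bundle}

The section of $\E$ plays no role here. We first put Kawamata's inequality in the form we need.

\begin{lem}\label{lem:slice}
Let $h\colon W\to T$ be a projective birational morphism of normal quasi-projective varieties which is not an isomorphism. Assume that $W$ is terminal, let $H$ be $h$-ample, and let $c$ be the codimension of $h(\Exc(h))$ in $T$. Then some fiber of $h$ has a component $F$, of dimension $f$ with $1\le f\le c-1$, whose normalization satisfies
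$$
K_{\ov F}\cdot H^{f-1}<K_W\cdot H^{f-1}\cdot F .
$$
If $f=c-1$, then there is a closed subset of $F$, of codimension at least two, such that $K_W$ has integral degree on every complete curve in its complement.
\end{lem}

\begin{proof}
Note that $c\ge2$. Let $T_0\subseteq T$ be a general complete intersection of dimension $c$, and let $W_0=h^{-1}(T_0)$. By Bertini's theorems $T_0$ is normal, and $W_0$ is irreducible and terminal. The morphism $W_0\to T_0$ is birational, and its exceptional locus is a non-empty finite union of fibers of $h$. By adjunction, $K_{W_0}$ and $K_W$ have the same degree on curves in these fibers. Apply Lemma~\ref{lem:Kaw} to a component $F$ of maximal dimension of this exceptional locus. If $f=c-1$, then $F$ is a divisor in $W_0$, and the last assertion holds because $W_0$ is smooth in codimension two.
\end{proof}

Next we remove the condition on the singularities from Theorem~\ref{thm:Pr}.

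\begin{lem}\label{lem:Pr}
Let $V$ be a normal projective variety of dimension $f$, with $1\le f\le r$, and let $\GG$ be an ample vector bundle of rank $r$ on $V$. If $(K_V+\det\GG)\cdot H^{f-1}<0$ for some ample divisor $H$, then $(V,\GG)\cong(\P^r,\O(1)^{\oplus r})$.
\end{lem}

\begin{proof}
We fix $r$ and use induction on $f$. Let $\sigma\colon V'\to V$ be a relative minimal model. By the projection formula, $K_{V'}+\sigma^*\det\GG$ is not nef. Since $\sigma^*\det\GG$ is nef, the cone theorem gives a $K_{V'}$-negative extremal ray on which this divisor is negative. Let $h\colon V'\to T$ be its contraction. As $K_{V'}$ is nef over $V$, no curve in the ray is contracted by $\sigma$. Hence $\sigma^*\GG$ is ample on the fibers of $h$.

Suppose that $h$ is birational. Then Lemma~\ref{lem:slice} gives a normal variety $\ov F$, with $1\le\dim\ov F<f$, which together with the pull-back of $\GG$ satisfies the hypothesis of the lemma. By induction $\dim\ov F=r$, which is absurd.

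So $h$ is of fiber type. Its general fiber is terminal, and Theorem~\ref{thm:Pr} shows that it is $\P^r$, with $\sigma^*\GG$ restricting to $\O(1)^{\oplus r}$. Since $f\le r$, this fiber is the whole of $V'$. Then $\sigma$ is finite, and so it is an isomorphism.
\end{proof}

\begin{prop}\label{prop:one-step}
Let $h\colon W\to T$ and $c$ be as in Lemma~\ref{lem:slice}. Let $\GG$ be a vector bundle of rank $r$ on $W$ which is ample on the fibers of $h$.
\begin{enumerate}
\item[(a)] If $-(K_W+\det\GG)$ is $h$-nef, then $c\ge r+1$.
\item[(b)] If $-(K_W+\det\GG)$ is $h$-ample, then $c\ge r+2$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $-(K_W+\det\GG)$ is $h$-nef and that $c\le r+1$. Take $F$ as in Lemma~\ref{lem:slice}. Then $f\le c-1\le r$ and $(K_{\ov F}+\det\GG)\cdot H^{f-1}<0$. By Lemma~\ref{lem:Pr} we have $\ov F\cong\P^r$, and $\GG$ pulls back to $\O(1)^{\oplus r}$. Hence $f=r=c-1$, which proves (a).

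Let $\ell\subseteq\ov F$ be a general line. By Lemma~\ref{lem:slice}, the number $K_W\cdot\ell$ is an integer, and it is strictly greater than $K_{\P^r}\cdot\ell=-r-1$. Therefore $(K_W+\det\GG)\cdot\ell\ge0$, and $-(K_W+\det\GG)$ is not $h$-ample. This proves (b).
\end{proof}

We now return to the pair $(X,\E)$. Fix a semiample $\Q$-divisor $A$ on $X$; the case $A=0$ suffices for the theorems in the introduction. Let $\Delta\sim_\Q\det\E+A$ be $1/m$ times a smooth member of $|m(\det\E+A)|$, for some $m\ge2$, and set
$$
D:=K_X+\Delta .
$$
Let $\chi\colon X\rat X'$ be a finite composition of divisorial contractions and flips of a $D$-minimal model program. Write $\Delta'=\chi_*\Delta$ and $D'=K_{X'}+\Delta'$. The variety $X'$ is $\Q$-factorial, the pair $(X',\Delta')$ is klt, and $\chi^{-1}$ contracts no divisor. Let $U\subseteq X'$ be the largest open set on which $\chi^{-1}$ is an open immersion, and let $B=X'\setminus U$. We regard $U$ also as an open subset of $X$.

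\begin{thm}\label{thm:codim}
The set $B$ has codimension at least $r+2$ in $X'$.
\end{thm}

\begin{proof}
We may assume that $B\ne\emptyset$. Let $c\ge2$ be its codimension. Let $\Gamma$ be the normalization of the graph of $\chi$, let $W\to\Gamma$ be a relative minimal model, and consider the induced morphisms
$$
\xymatrix{& W \ar[dl]_\mu \ar[dr]^\nu \\ X \ar@{-->}[rr]^\chi && X'.}
$$
Set
$$
P:=K_W+\mu^*\Delta-\nu^*D'=(K_W-\mu^*K_X)+(\mu^*D-\nu^*D').
$$
Since $X$ is smooth, the first summand is effective and its components are exactly the $\mu$-exceptional divisors. These are also $\nu$-exceptional. The second summand is effective and $\nu$-exceptional, and it contains the strict transform of every divisor contracted by $\chi$ (see \cite[Lemma~3.38]{KM}). Thus $P$ is effective, and its components are exactly the $\nu$-exceptional divisors. As $X'$ is $\Q$-factorial, $\Exc(\nu)$ has pure codimension one, so $\Supp P=\Exc(\nu)$.

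On $X'\setminus\nu(\Supp P)$ the map $\chi^{-1}$ is a birational morphism to a smooth variety which contracts no divisor. It is therefore an open immersion. This shows that
$$
B\subseteq\nu(\Supp P).
$$

Let $T\subseteq X'$ be a general complete intersection of dimension $c$, and let $W_T=\nu^{-1}(T)$. Then $T$ is normal, $W_T$ is terminal, and $W_T\to T$ is birational. Since $T$ meets $B$, the divisor $P|_{W_T}$ is non-zero, effective and exceptional over $T$. By Lemma~\ref{lem:neg} it is not nef over $T$. By adjunction, it is numerically equivalent over $T$ to $K_{W_T}+\mu^*(\det\E+A)$. Since $\det\E$ and $A$ are nef, the relative cone theorem gives a $K_{W_T}$-negative extremal ray of $\ov{\rm NE}(W_T/T)$ on which $K_{W_T}+\mu^*\det\E$ is negative. Its contraction $h$ is birational, being a morphism over $T$.

A curve $C$ contracted by $h$ has $K_W\cdot C=K_{W_T}\cdot C<0$, so it is not contracted in $\Gamma$. As it is contracted by $\nu$, it is not contracted by $\mu$. Hence $\mu^*\E$ is ample on the fibers of $h$, and Proposition~\ref{prop:one-step}(b) applies to $h$. It gives $c=\dim W_T\ge r+2$.
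\end{proof}

\begin{rmk}
The use of a terminal model on which the polarization is positive on all $K$-negative curves goes back to Fujita \cite{Fuj2}, and was developed for line bundles by H\"oring \cite{Hor} and Andreatta \cite{And}. Bounds on the fibers of a single contraction polarized by a vector bundle are given in \cite{AM}. By working on the graph of $\chi$, the proof above treats all the steps of the program at once.
\end{rmk}

\section{Extension of the MRC and Iitaka fibrations}\label{s:main}

We keep the notation of Theorem~\ref{thm:codim}. Since $\Delta$ is big, by \cite[Corollaries~1.4.2 and~3.9.2]{BCHM} we can choose $\chi$ so that there is a morphism with connected fibers $\psi\colon X'\to S$, onto a normal projective variety, of one of the following types.
\begin{enumerate}
\item[(I)] If $D$ is not pseudo-effective, then $\dim S<n$ and $-D'$ is $\psi$-ample.
\item[(II)] If $D$ is pseudo-effective, then $D'\sim_\Q\psi^*L$ for an ample $\Q$-divisor $L$ on $S$, and $\dim S=\kappa(X,D)$.
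\end{enumerate}
We set $\phi:=\psi\circ\chi\colon X\rat S$. Note that $D|_Y\sim_\Q K_Y+A|_Y$.

\begin{thm}\label{thm:main}
The map $\phi$ has rationally connected general fibers and is defined at the general point of $Y$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] $D$ is not pseudo-effective, $\dim S<d$, and $\phi|_Y\colon Y\rat S$ is dominant with rationally connected general fibers.
\item[(b)] $D$ is not pseudo-effective, $\phi$ makes $(X,\E)$ a generic scroll, and $\phi|_Y$ is birational.
\item[(c)] $D$ is pseudo-effective and $\kappa(Y,D|_Y)=\min\{d,\kappa(X,D)\}\ge0$. If this number is less than $d$, then $\phi|_Y\colon Y\rat S$ is the Iitaka fibration of $D|_Y$. If $D$ is big, then the cokernel of $H^0(X,mD)\to H^0(Y,mD|_Y)$ has dimension $O(m^{d-1})$ for $m$ sufficiently divisible.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ be a general fiber of $\psi$, and let $g=\dim G$. The pair $(G,\Delta'|_G)$ is klt, $-(K_G+\Delta'|_G)$ is nef, and $\Delta'|_G$ is big. Write $\Delta'|_G\sim_\Q H+\Xi$ with $H$ ample and $\Xi$ effective. For small $\epsilon>0$, the boundary $(1-\epsilon)\Delta'|_G+\epsilon\Xi$ makes $G$ a klt log Fano variety. So $G$ is rationally connected.

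\smallskip
\emph{Step 1: the induced model of $Y$.}
By Theorem~\ref{thm:codim}, a general complete intersection of dimension $r$ in $X'$ lies in $U$. It is then a projective subvariety of $X$, and meets $Y$ by Theorem~\ref{thm:FL}. Hence $Y^\circ:=Y\cap U$ is not empty, and $\phi$ is defined on it.

Let $\iota\colon\ov Y\to X'$ be the normalization of the closure of $Y^\circ$, and let $\ov\psi=\psi\circ\iota$. The complement $\ov Y\setminus Y^\circ=\iota^{-1}(B)$ has dimension at most $n-r-2$. That is,
\begin{equation}\label{eq:small}
\codim_{\ov Y}(\ov Y\setminus Y^\circ)\ge2 .
\end{equation}
Choose an effective $\Lambda\sim_\Q A|_Y$ such that $(Y,\Lambda)$ is klt, and let $\ov\Lambda$ be its strict transform on $\ov Y$. Then $K_{\ov Y}+\ov\Lambda\sim_\Q\iota^*D'$, by \eqref{eq:small} and because this holds on $Y^\circ$.

Let $p\colon\wt Y\to Y$ and $q\colon\wt Y\to\ov Y$ be a common resolution which maps to the normalized graph $\Gamma$ of $\chi$. On $\Gamma$, the pull-back of $D$ minus the pull-back of $D'$ is an effective divisor which is zero over $U$. Pulling it back to $\wt Y$ we obtain
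\begin{equation}\label{eq:discr}
p^*(K_Y+\Lambda)\sim_\Q q^*(K_{\ov Y}+\ov\Lambda)+N,
\end{equation}
where $N$ is effective and, by \eqref{eq:small}, $q$-exceptional. The divisor $p^*(K_Y+\Lambda)-q^*(K_{\ov Y}+\ov\Lambda)$ is $q$-exceptional and $\Q$-linearly equivalent to $N$, so it equals $N$. It follows that $(\ov Y,\ov\Lambda)$ is klt. It also follows from \eqref{eq:discr} that
\begin{equation}\label{eq:sections}
H^0(Y,mD|_Y)=H^0(\ov Y,m\,\iota^*D')
\end{equation}
for $m$ sufficiently divisible, as spaces of sections over $Y^\circ$.

\smallskip
\emph{Step 2: $\ov\psi$ is surjective if $g\ge r$, and has irreducible general fibers if $g>r$.}
Since $G$ is general, $B\cap G$ has codimension at least $r+2$ in $G$. Thus general complete intersections in $G$ of dimension at most $r+1$ are contained in $U$. If $g\ge r$, then $G$ meets $Y^\circ$ by Theorem~\ref{thm:FL}, so $\ov\psi$ is surjective. Its general fiber $F=\iota^{-1}(G)$ is then normal, of pure dimension $g-r$.

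Suppose that $g>r$, and let $V\subseteq G$ be a general complete intersection of dimension $r+1$. It is irreducible and lies in $U$, so $\iota^{-1}(V)=V\cap Y$ is connected by Theorem~\ref{thm:FL}. On the other hand, $\iota^{-1}(V)$ is cut out on $F$ by $g-r-1$ ample divisors, so it meets every component of $F$. Hence $F$ is connected, and therefore irreducible.

\smallskip
\emph{Step 3: type} (I).
If $g>r$, then $\dim S<d$. The pair $(F,\ov\Lambda|_F)$ is klt, and $-(K_F+\ov\Lambda|_F)\sim_\Q-\iota^*D'|_F$ is ample. So $F$ is rationally connected, and we are in case (a).

If $g\le r$, then $G\subseteq U$. Hence $\phi$ is almost holomorphic, $G$ is smooth, and $-(K_G+\det\E|_G)$ is ample. Theorem~\ref{thm:Pr} gives $(G,\E|_G)\cong(\P^r,\O(1)^{\oplus r})$. By Step~2 the linear subspace $Y\cap G$ has dimension zero, so it is one point. We are in case (b).

\smallskip
\emph{Step 4: type} (II).
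Let $S_Y=\ov\psi(\ov Y)$. By \eqref{eq:sections} we have $\kappa(Y,D|_Y)=\dim S_Y$. We claim that $S_Y=S$ if $\dim S_Y<d$.

If $\dim S_Y<d$, then the general fiber of $\ov Y\to S_Y$ has positive dimension, and by \eqref{eq:small} it meets $\ov Y\setminus Y^\circ$ in codimension at least two. So a general point of $Y$ lies on a complete curve $C\subseteq Y^\circ$ which is contracted by $\psi$. Suppose that $S_Y\ne S$. Take an affine open set $S_0\subseteq S$ meeting $S_Y$, and a non-zero regular function on $S_0$ vanishing on $S_Y\cap S_0$. Its pull-back vanishes along $Y^\circ$ to some finite order $j\ge1$, and so defines a non-zero section of $S^jN_{Y/X}^*$ over $Y^\circ\cap\psi^{-1}(S_0)$. This section is non-zero on a general curve $C$ as above, against the ampleness of $N_{Y/X}$. This proves the claim.

Therefore $\kappa(Y,D|_Y)=\min\{d,\dim S\}$. If this number is less than $d$, then $g>r$. By Step~2 and \eqref{eq:sections}, the morphism $\ov\psi\colon\ov Y\to S$ is then the Iitaka fibration of $D|_Y$.

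Finally, suppose that $D$ is big, so that $\psi$ is birational and $\dim S_Y=d$. Over $S\setminus\psi(B)$ the variety $X'$ is smooth, $\E$ is ample on the fibers of $\psi$, and $-(K_X+\det\E)$ is $\psi$-nef. Since $\dim B\le d-2$, Proposition~\ref{prop:one-step}(a) gives $\dim\psi(\Exc(\psi))\le d-1$. Hence $\ov Y\to S_Y$ is birational. For $m$ large and divisible, the space $H^0(X,mD)=H^0(S,mL)$ surjects onto $H^0(S_Y,mL)$. The latter has codimension $O(m^{d-1})$ in $H^0(\ov Y,m\ov\psi{}^*L)$, because $\ov\psi_*\O_{\ov Y}/\O_{S_Y}$ is supported in dimension less than $d$. We conclude by \eqref{eq:sections}.
\end{proof}

\begin{rmk}
The conormal argument in Step~4 is a standard one; compare the bounds on Iitaka dimensions in \cite{PSS}. Taking $A=0$ in case (c), formula \eqref{eq:discr} also shows that $\ov Y$ has canonical singularities and semiample canonical divisor.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
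Apply Theorem~\ref{thm:main} with $A=0$. Since $\kappa(Y)=-\infty$, we are in case (a) or (b). In both cases the maps $X\rat S$ and $Y\rat S$ are dominant with rationally connected general fibers. Let $S\rat R$ be the MRC-fibration of a resolution of $S$. The compositions $X\rat R$ and $Y\rat R$ have rationally connected general fibers, and $R$ is not uniruled. So they are the MRC-fibrations of $X$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Theorem~\ref{thm:main} with $A=0$. The hypotheses exclude cases (a) and (b).
\end{proof}

The next statement applies in particular to the diagram of rational quotients constructed in \cite[Theorem~3.1]{BdFL}.

\begin{cor}\label{cor:delta}
Consider a commutative diagram
$$
\xymatrix{Y \ar@{-->}[d]_\pi \ar@{^{(}->}[r] & X \ar@{-->}[d]^\rho \\ Z \ar@{-->}[r]^\delta & T,}
$$
where $\pi$, $\rho$ and $\delta$ are dominant, $\rho$ is almost holomorphic, $\dim Z<d$, and the general fibers of $\pi$ and $\rho$ are rationally connected. Then the general fiber of $\delta$ is rationally connected. In particular, $\delta$ is birational if it is generically finite, or if $Z$ is not uniruled.
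\end{cor}

\begin{proof}
A general fiber $G$ of $\rho$ is a rationally connected projective manifold. The intersection $Y\cap G$ is the smooth zero scheme of a regular section of $\E|_G$, and it is uniruled. By Theorem~\ref{thm:A} it is rationally connected. It dominates the corresponding fiber of $\delta$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The following examples show that the hypotheses are needed.

(1) Let $Z$ be a non-uniruled projective manifold with Picard number one. Embed $Y=Z\times\P^1$ in $X=\P^a\times\P^b$ by two very ample line bundles with independent classes. The normal bundle is ample, being a quotient of $T_{\P^a}|_Y\oplus T_{\P^b}|_Y$, and $N^1(X)\cong N^1(Y)$. Here $X$ is rationally connected and $Y$ is uniruled, but $Y$ is not rationally connected.

(2) A properly elliptic surface with $q=0$ in a projective space is an ample subvariety in the sense of Ottem \cite[Theorem~7.1]{Ott}. Its Iitaka fibration does not extend to a morphism on the projective space.

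(3) If $S$ is any projective manifold and $H$ is very ample on $S$, then a general section of $(H\boxtimes\O(1))^{\oplus r}$ on $S\times\P^r$ vanishes on a manifold birational to $S$.

(4) The rulings of a quadric surface in $\P^3$ show that $\delta$ may have fibers of positive dimension.
\end{rmk}

\section{Extension of morphisms}

We now show that the rational extensions found above are regular as soon as their restrictions to $Y$ are. We write $\Ind(\varphi)$ for the indeterminacy locus of a rational map $\varphi$.

\begin{prop}\label{prop:regular}
Let $\pi\colon Y\to Z$ be a surjective morphism onto a normal projective variety with $\dim Z<d$. Let $\varphi\colon X\rat Z$ be a rational map which is defined at the general point of $Y$ and restricts to $\pi$. Assume that there are a dense open set $Z_1\subseteq Z$ and projective birational morphisms of quasi-projective varieties over $Z_1$,
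$$
\pi^{-1}(Z_1)\xleftarrow{\ p\ }\wt Y_1\xrightarrow{\ q\ }\ov Y_1,
$$
with $\wt Y_1$ smooth and $\ov Y_1$ normal, such that $q(p^{-1}(\Ind(\varphi)))$ has codimension at least two in $\ov Y_1$. Then $\varphi$ is a morphism.
\end{prop}

\begin{proof}
We first show that $\varphi$ is defined at every point of $Y$. Let $Z_0\subseteq Z$ be a non-empty affine open set, let $Y_0=\pi^{-1}(Z_0)$, and let $z\in\O(Z_0)$. We have to prove that the rational function $u=\varphi^*z$ is regular at every point of $Y_0$. It is regular at the points of $Y_0\setminus\Ind(\varphi)$. After shrinking $Z_1$ we may assume that $Z_1\subseteq Z_0$.

Let $\I$ be the ideal sheaf of $Y$, and let $\eta$ be the generic point of $Y$. Since $Y$ is smooth, $\O_{X,y}\cap\I_\eta^j=\I_y^j$ for all $y\in Y$. We prove by induction on $j\ge1$ that
\begin{equation}\label{eq:approx}
u\in\O_{X,y}+\I_\eta^j\quad\text{for every }y\in Y_0 .
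\end{equation}
For $j=1$ this holds because $u|_Y=\pi^*z$. Assume it for $j$. Choose open sets $X_a\subseteq X$ covering $Y_0$ and functions $u_a\in\O(X_a)$ with $u-u_a\in\I_\eta^j$. The class $\sigma_a$ of $u-u_a$ is a rational section of the vector bundle
$$
\FF:=\I^j/\I^{j+1}=S^jN_{Y/X}^*,
$$
whose dual is ample. The section $\sigma_a$ is regular on $(X_a\cap Y_0)\setminus\Ind(\varphi)$, and $\sigma_a-\sigma_b$ is regular on $X_a\cap X_b\cap Y_0$. So the polar divisors of the $\sigma_a$ glue to an effective divisor $P$ on $Y_0$, supported in $\Ind(\varphi)$. For each component $P_i$ of $P$, the leading terms of the $\sigma_a$ glue to a non-zero section of $\FF(P)|_{P_i}$. Consequently,
\begin{equation}\label{eq:nocurves}
\text{no component of $P$ is covered by complete curves $C$ with }P\cdot C\le0 .
\end{equation}

In the same way, the rational sections $p^*\sigma_a$ of $p^*\FF$ have a polar divisor $\wt P$ on $\wt Y_1$. Since the dual of $p^*\FF$ is nef, no component of $\wt P$ is covered by complete curves $C$ with $\wt P\cdot C<0$. But $\wt P$ is $q$-exceptional by hypothesis, so $\wt P=0$ by Lemma~\ref{lem:neg}. Therefore $P$ does not meet $\pi^{-1}(Z_1)$.

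Suppose that $P\ne0$. Choose a non-zero function in $\O(Z_0)$ which vanishes on $\pi(\Supp P)$, and let $\Theta$ be the divisor of its pull-back to $Y_0$. Let $t>0$ be the least number with $t\Theta\ge P$. Some component $P_i$ of $P$ does not appear in $t\Theta-P$. Since $\dim\pi(P_i)\le\dim Z-1<\dim P_i$, a general point of $P_i$ lies on a complete curve $C\subseteq P_i$ contracted by $\pi$. We have $\Theta\cdot C=0$, so
$$
P\cdot C=-(t\Theta-P)\cdot C\le0 .
$$
This contradicts \eqref{eq:nocurves}. Hence $P=0$ and the $\sigma_a$ are regular. Adding local lifts of them to the $u_a$ gives \eqref{eq:approx} for $j+1$.

Now fix $y\in Y_0$ and write $u=v/w$ with $v,w\in\O_{X,y}$. By \eqref{eq:approx} we have $v\in(w)+\I_y^j$ for all $j$. Krull's intersection theorem gives $v\in(w)$, so $u$ is regular at $y$. Thus $\Ind(\varphi)\cap Y=\emptyset$.

We finish as in \cite{Som1,dFL}. Let $k=\dim Z$, and compose $\varphi$ with a finite morphism $Z\to\P^k$. The indeterminacy locus of the composition is the common zero set of $k+1$ sections of a line bundle. If it were non-empty, it would have dimension at least $n-k-1\ge r$, and it would meet $Y$ by Theorem~\ref{thm:FL}. So the composition is a morphism. The graph of $\varphi$ is then finite and birational over $X$, and $\varphi$ is a morphism.
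\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In case (a), $\pi$ is constant on the general fibers of the MRC-fibration of $Y$, because $Z$ is not uniruled. By Theorem~\ref{thm:A} it extends to a rational map $\varphi\colon X\rat Z$. Let $\Gamma_\varphi\subseteq X\times Z$ be the graph of $\varphi$, which contains the graph of $\pi$. Since $X$ is smooth, the positive dimensional fibers of $\Gamma_\varphi\to X$ are covered by rational curves \cite[Proposition~1.3]{KM}. Their union is closed, and its image in $Z$ is covered by rational curves. So the complement $Z_1$ of this image is open and dense. If $\pi(y)\in Z_1$, then the fiber of $\Gamma_\varphi$ over $y$ is a point. Thus $\Ind(\varphi)$ does not meet $\pi^{-1}(Z_1)$, and Proposition~\ref{prop:regular} applies with $p$ and $q$ equal to the identity.

In case (b), we are in case (c) of Theorem~\ref{thm:main} with $A=0$, and there is a birational map $S\rat Z$ which carries $\phi|_Y$ to $\pi$. Let $\varphi$ be its composition with $\phi$, and let $Z_1$ be a dense open set over which $S\rat Z$ is an isomorphism. Restrict over $Z_1$ the morphisms $p$ and $q$ of Step~1 in the proof of Theorem~\ref{thm:main}. The map $\varphi$ is defined at every point of $Y^\circ$ lying over $Z_1$. So the hypothesis of Proposition~\ref{prop:regular} holds by \eqref{eq:small}.
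\end{proof}

\begin{rmk}
We do not know whether the assumption that $Y$ is uniruled can be dropped from Theorem~\ref{thm:C}(a).
\end{rmk}

\section{Homotopy groups, boundedness and projective bundles}

Sommese's extension of the Lefschetz theorem \cite[Proposition~1.16]{Som2} concerns homology. Its analogue for homotopy groups is known under additional hypotheses on $\E$, such as global generation \cite{Oko}. For uniruled zero loci ampleness is enough.

\begin{cor}
If $Y$ is uniruled, then $\pi_1(Y)\cong\pi_1(X)$ and $\pi_i(X,Y)=0$ for $i\le d$.
\end{cor}

\begin{proof}
Take a smooth projective model of $R$ in Theorem~\ref{thm:A}. The groups $\pi_1(Y)$ and $\pi_1(X)$ map isomorphically, and compatibly, onto $\pi_1(R)$ by \cite[Theorem~5.2]{Kol}. This proves the first assertion.

For the second we follow Sommese's argument. The section defining $Y$ gives an ample divisor in $\P(\E)$. Its complement is a smooth affine variety of dimension $n+r-1$, and is an affine space bundle over $X\setminus Y$. By Lefschetz duality and the Andreotti--Frankel theorem, every local system $\mathcal L$ on $X$ satisfies
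$$
H_i(X,Y;\mathcal L)\cong H^{2n-i}(X\setminus Y;\mathcal L)=0\quad\text{for }i\le d .
$$
Take $\mathcal L=\Z[\pi_1(X)]$. The inverse image of $Y$ in the universal cover of $X$ is simply connected by the first assertion, so the relative Hurewicz theorem applies.
\end{proof}

\begin{cor}
Fix $n$. The manifolds $Y$ with $\kappa(Y)=0$ which occur as smooth zero loci of regular sections, for pairs $(X,\E)$ of dimension $n$ that are not generic scrolls, form a birationally bounded family.
\end{cor}

\begin{proof}
We are in case (c) of Theorem~\ref{thm:main} with $A=0$, and $S$ is a point. The pair $(X,\Delta)$ is $\frac12$-log canonical, hence so is $(X',\Delta')$. Moreover $K_{X'}+\Delta'\sim_\Q0$ and $\Delta'$ is big. By \cite[Corollary~1.2]{Bir}, the varieties $X'$ with these properties form a bounded family. So $X'$ has a very ample divisor $H$ with $H^n$ bounded in terms of $n$. Adjunction on a curve section gives $-K_{X'}\cdot H^{n-1}\le(n-1)H^n+2$.

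Let $V$ be the intersection of $d$ general members of $|H|$. It lies in $U$, where $\det\E\sim_\Q-K_{X'}$. The closure of $Y^\circ$ in $X'$ has degree
$$
c_r(\E|_V)\le c_1(\E|_V)^r\le\frac{(-K_{X'}\cdot H^{n-1})^r}{(H^n)^{r-1}},
$$
by \cite[Corollary~2.6]{DPS} and the Khovanskii--Teissier inequality. Thus $Y$ is birational to a projective variety of bounded degree.
\end{proof}

Our last application replaces the inequality \eqref{eq:sommese} in \cite[Theorem~C]{BdFL} by a condition on the base. It applies, for instance, to $\P^1$-bundles of any codimension.

\begin{cor}
Assume that $d\ge3$ and that $\pi\colon Y=\P_Z(\FF)\to Z$ is a $\P^m$-bundle, with $m\ge1$, over a non-uniruled projective manifold. Then $\pi$ extends to a $\P^{m+r}$-bundle $\wt\pi\colon X\to Z$, in whose fibers the fibers of $\pi$ are linear subspaces.
\end{cor}

\begin{proof}
The extension $\wt\pi$ exists by Theorem~\ref{thm:C}. Since $d\ge3$, we have $\Pic(X)\cong\Pic(Y)$ by \cite[Proposition~1.16]{Som2}. So $\Pic(X)=\wt\pi^*\Pic(Z)\oplus\Z L$, where $L$ restricts to $\O(1)$ on the fibers of $\pi$. It follows that $L$ is $\wt\pi$-ample.

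Every component of a fiber of $\wt\pi$ has dimension at least $m+r$. By Theorem~\ref{thm:FL} it meets $Y$, in a set of codimension at most $r$ which lies in a fiber of $\pi$. Hence the fibers of $\wt\pi$ are connected, of pure dimension $m+r$. Let $G$ be a general fiber, and let $\ell$ be a line in $Y\cap G$. Then $-K_G=aL|_G$, where
$$
a=-K_X\cdot\ell=m+1+\det\E\cdot\ell\ge\dim G+1 .
$$
The Kobayashi--Ochiai theorem gives $(G,L|_G)\cong(\P^{m+r},\O(1))$. An equidimensional morphism from a polarized manifold with this general fiber is a projective bundle \cite[Lemma~2.12]{Fuj1}. The fibers of $\pi$ are linear because $L$ restricts to $\O(1)$ on them.
\end{proof}

\end{document}
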